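\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\oT}{\overline{\mathcal{T}}}
\newcommand{\oF}{\overline{\mathcal{F}}}
\newcommand{\WW}{\mathcal{W}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\DeclareMathOperator{\md}{\mathsf{mod}}

\begin{document}

\title[TF equivalence classes and canonical decompositions]{TF equivalence classes and canonical decompositions via two dimension counts}
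\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Asai and Iyama proved that, over a hereditary or $E$-tame algebra, the TF equivalence class of a lattice point is the open cone spanned by its canonical summands. We give an elementary proof. In both cases we show that a linear form vanishing on all semistable modules is a linear combination of the canonical summands. Two dimension counts replace the results on quiver semi-invariants and Schur sequences used in earlier proofs. Beyond textbook material, the only input is the criterion of Derksen and Fei for canonical decompositions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $A$ be a finite dimensional algebra over an algebraically closed field $k$. Its real Grothendieck group $K_0(\proj A)_\R$ carries two structures of different origin. The first comes from stability. Each element $\theta$ determines King's category $\WW_\theta$ of semistable modules \cite{K} and two torsion pairs \cite{BKT}. The elements giving the same torsion pairs as $\theta$ form its \emph{TF equivalence class} $[\theta]_{\rm TF}$ \cite{A}. The second comes from projective presentations. A general presentation with class $\theta\in K_0(\proj A)$ splits into indecomposable ones, whose classes give the \emph{canonical decomposition} $\theta=\theta_1\oplus\cdots\oplus\theta_m$ of Derksen and Fei \cite{DF}. Put
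\[
\ind\theta:=\{\theta_1,\ldots,\theta_m\},\qquad
\cone^\circ(\ind\theta):=\sum_{i=1}^m\R_{>0}\theta_i,\qquad
\Span(\ind\theta):=\sum_{i=1}^m\R\theta_i,
\]
where an empty sum means $\{0\}$. The element $\theta$ is \emph{tame} if its $E$-invariant $E(\theta,\theta)$ vanishes, and $A$ is \emph{$E$-tame} if all elements of $K_0(\proj A)$ are tame.

The purpose of this paper is to give a simple proof of the following theorem of Asai and Iyama, which identifies the two structures.

\begin{theorem}[{\cite[Theorem 1.3]{AI}}]\label{main}
Suppose that $A$ is hereditary or $E$-tame. Then every $\theta\in K_0(\proj A)$ satisfies
\[
[\theta]_{\rm TF}=\cone^\circ(\ind\theta).
\]
\end{theorem}

Some hypothesis is needed: Yan and Zhu \cite{YZ} showed that the equality can fail even if the summands of all positive multiples of $\theta$ are allowed.

The proof in \cite{AI} rests on a description of semistable torsion classes by presentations \cite[Theorem 4.3]{AI}, found independently by Fei \cite{F1}. In \cite{AI} this is derived from King's criterion and the spanning theorem for quiver semi-invariants \cite{DW1}, through a reduction to Kronecker quivers and Harder--Narasimhan filtrations. The $E$-tame case then uses maximal decompositions and auxiliary polyhedral cones. The hereditary case uses Schofield's theorem on multiples of Schur roots \cite{S} and the theory of Schur sequences \cite{DW2}. Fei \cite{F2} gave shorter deductions, which take results of \cite{F1} and of Derksen and Weyman as input. Haerizadeh and Yassemi \cite[Theorem 1.2]{HY}, building on \cite{AI}, extended the equality to tame elements over any algebra.

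Our proof uses none of these results. Instead of the convex set $[\theta]_{\rm TF}$, we compute the subspace
\[
W_\theta^\perp:=\{\eta\in K_0(\proj A)_\R\mid \eta(X)=0\text{ for all }X\in\WW_\theta\}.
\]
It contains $[\theta]_{\rm TF}$ and is spanned by lattice points, so irrational points need no separate treatment. Theorem \ref{main} is contained in the next statement.

\begin{theorem}[Theorems \ref{tame} and \ref{hereditary}]\label{main2}
Let $\theta\in K_0(\proj A)$. If $\theta$ is tame or $A$ is hereditary, then
\[
W_\theta^\perp=\Span(\ind\theta)\quad\text{and}\quad[\theta]_{\rm TF}=\cone^\circ(\ind\theta).
\]
\end{theorem}

For hereditary algebras the first equality is part of \cite[Theorem 7.4]{AI}. For tame elements it gives the tame case of \cite[Conjecture 5.5]{AI}.

In Section \ref{sec:general} we obtain the description of semistable torsion classes from one dimension count, and we reduce the second equality to the first by convexity. In Section \ref{sec:tame} the tame case follows by applying one short lemma twice. In Section \ref{sec:hereditary} the hereditary case follows from a second dimension count, which produces a hypersurface in a representation space.

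Both counts have precedents. The first is the incidence variety argument of Schofield \cite{S} and Crawley-Boevey \cite{CB}. For path algebras, dimension estimates of this kind were applied to stable and semistable modules in \cite[Section 4]{BDFHMT}; we carry the count out on presentation spaces of an arbitrary algebra. The second is a direct form of the classical principle that generic stabilizers control the weights of semi-invariants, which goes back to Rosenlicht \cite{R} and Sato--Kimura \cite{SK} (see \cite{Kac} for quivers). The steps modelled on \cite{AI} are indicated where they occur, and are proved in full.

\subsection{Convention}
The characteristic of $k$ is arbitrary, and modules are finite dimensional right modules. We write $P(i)$ for the indecomposable projective modules, $D$ for the $k$-dual, $(-)^*:=\Hom_A(-,A)$, and $\nu:=D(-)^*$ for the Nakayama functor. A property holds for a \emph{general} point of an irreducible variety if it holds on a non-empty open subset.

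\section{Preliminaries}

\subsection{Semistable torsion classes}
The rule $[P](X):=\dim\Hom_A(P,X)$ identifies $K_0(\proj A)$ with the dual lattice of $K_0(\md A)$. For $\theta\in K_0(\proj A)_\R$, put
\begin{align*}
\oT_\theta&:=\{X\in\md A\mid\theta(Z)\ge0\text{ for every factor module $Z$ of $X$}\},\\
\oF_\theta&:=\{X\in\md A\mid\theta(Y)\le0\text{ for every submodule $Y$ of $X$}\},
\end{align*}
and $\WW_\theta:=\oT_\theta\cap\oF_\theta$. A module $X$ in $\oT_\theta$ or in $\oF_\theta$ lies in $\WW_\theta$ exactly when $\theta(X)=0$. Let $W_\theta\subseteq K_0(\md A)_\R$ be the span of the classes of the modules in $\WW_\theta$. Its annihilator is the space $W_\theta^\perp$ above.

The two torsion pairs attached to $\theta$ are determined by $\oT_\theta$ and $\oF_\theta$. Thus $\eta\in[\theta]_{\rm TF}$ means that $\oT_\eta=\oT_\theta$ and $\oF_\eta=\oF_\theta$. In this case $\WW_\eta=\WW_\theta$, and so
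\begin{equation}\label{TF in perp}
[\theta]_{\rm TF}\subseteq W_\theta^\perp.
\end{equation}
The following facts are well known, cf.\ \cite{A}.

\begin{lemma}\label{convex}
Let $\theta\in K_0(\proj A)_\R$.
\begin{enumerate}[\rm(a)]
\item Let $X\notin\oF_\theta$, and let $Y$ be minimal among the submodules of $X$ not in $\oF_\theta$. Then $\theta$ is positive on every non-zero factor module of $Y$.
\item $[\theta]_{\rm TF}$ is convex.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every proper submodule $Y'$ of $Y$ has $\theta(Y')\le0$. Since $Y\notin\oF_\theta$, we get $\theta(Y)>0$, and hence $\theta(Y/Y')>0$.

(b) Let $\zeta$ lie on the segment from $\theta$ to $\eta\in[\theta]_{\rm TF}$. Clearly $\oF_\theta=\oF_\theta\cap\oF_\eta\subseteq\oF_\zeta$. If $X\notin\oF_\theta=\oF_\eta$, then the submodule $Y$ in (a) has $\theta(Y)>0$ and $\eta(Y)>0$, so $X\notin\oF_\zeta$. Thus $\oF_\zeta=\oF_\theta$, and dually $\oT_\zeta=\oT_\theta$.
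\end{proof}

\subsection{Canonical decompositions}
Write $\theta\in K_0(\proj A)$ as $[P_0]-[P_1]$, where $P_0$ and $P_1$ have no common non-zero summand, and put $\Hom(\theta):=\Hom_A(P_1,P_0)$. Each $f\in\Hom(\theta)$ gives a complex $P_f$ in degrees $-1,0$, modules $C_f:=\Cok f$ and $K_{\nu f}:=\Ker\nu f$, and linear maps
\[
\Hom(f,X)\colon\Hom_A(P_0,X)\to\Hom_A(P_1,X)\qquad(X\in\md A).
\]
Left exactness of $\Hom$ and the isomorphism $D\Hom(f,X)\simeq\Hom(X,\nu f)$ give
\begin{equation}\label{ker cok}
\Ker\Hom(f,X)\simeq\Hom_A(C_f,X),\qquad D\Cok\Hom(f,X)\simeq\Hom_A(X,K_{\nu f}).
\end{equation}
For a second presentation $g\colon R_1\to R_0$, let $E(f,g)$ be the dimension of
\begin{equation}\label{E}
\Hom_{\mathsf{K}^{\rm b}(\proj A)}(P_f,P_g[1])=\frac{\Hom_A(P_1,R_0)}{g\Hom_A(P_1,R_1)+\Hom_A(P_0,R_0)f}.
\end{equation}
This number is additive on direct sums in each variable, and its vanishing is an open condition on $(f,g)$. Its minimum on $\Hom(\alpha)\times\Hom(\beta)$ is denoted by $E(\alpha,\beta)$. We call $\alpha$ and $\beta$ \emph{compatible} if $E(\alpha,\beta)=0=E(\beta,\alpha)$. So an element is tame if and only if it is compatible with itself.

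Replacing $(A,\theta,f,X)$ by $(A^{\rm op},-\theta^*,f^*,DX)$ transposes $\Hom(f,X)$, interchanges $\oT$ and $\oF$, and preserves compatibility. The word ``dually'' refers to this symmetry.

\begin{lemma}\label{easy}
Let $f\in\Hom(\theta)$, $g\in\Hom(\eta)$ and $X\in\md A$.
\begin{enumerate}[\rm(a)]
\item If $\Hom(f,X)$ is injective, then $X\in\oF_\theta$. If it is surjective, then $X\in\oT_\theta$.
\item $E(f,g)=0$ $\Longleftrightarrow$ $\Hom(f,C_g)$ is surjective $\Longleftrightarrow$ $\Hom(g,K_{\nu f})$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Injectivity passes to submodules of $X$, and surjectivity passes to factor modules. Now compare the dimensions of source and target.

(b) The space \eqref{E} is $\Cok\Hom(f,C_g)$. By \eqref{ker cok}, each of the three conditions says that $\Hom_A(C_g,K_{\nu f})=0$.
\end{proof}

An element $\theta$ is \emph{indecomposable} if $P_f$ is indecomposable for general $f\in\Hom(\theta)$. An expression $\theta=\theta_1+\cdots+\theta_m$ with all $\theta_i$ indecomposable is a \emph{canonical decomposition}, written with $\oplus$, if for general $f\in\Hom(\theta)$ the complex $P_f$ is a direct sum of indecomposable complexes $P_{f_i}$ with $f_i\in\Hom(\theta_i)$. Here is the one result that we quote.

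\begin{proposition}[{\cite[Definition 4.3 and Theorem 4.4]{DF}}]\label{DF}
Each element of $K_0(\proj A)$ has a canonical decomposition, unique up to order. A sum $\theta_1+\cdots+\theta_m$ of indecomposable elements is a canonical decomposition if and only if $E(\theta_i,\theta_j)=0$ whenever $i\ne j$.
\end{proposition}

In particular, each partial sum $\theta_I:=\sum_{i\in I}\theta_i$ of the canonical decomposition of $\theta$ is again a canonical decomposition. We call the elements $\theta_I$ the \emph{direct summands} of $\theta$.

\begin{lemma}\label{compatible}
Let $\alpha,\beta,\theta\in K_0(\proj A)$, and let $p$ be a positive integer.
\begin{enumerate}[\rm(a)]
\item If $\alpha$ and $\beta$ are compatible, then so are $p\alpha$ and $\beta$, and $\ind(\alpha+\beta)=\ind\alpha\cup\ind\beta$.
\item If $\theta$ is tame, then $\ind(p\theta)=\ind\theta$, and all direct summands of $\theta$ are tame.
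\end{enumerate}
\end{lemma}

\begin{proof}
(a) For a general pair $(f,g)\in\Hom(\alpha)\times\Hom(\beta)$, we have $E(f,g)=0=E(g,f)$, and both $f$ and $g$ decompose canonically. The pair $(f^{\oplus p},g)$ gives the first claim. By additivity of $E$, every direct summand of $\alpha$ is compatible with every direct summand of $\beta$. So Proposition \ref{DF} gives the second claim.

(b) The equality follows from (a) by induction on $p$. For the rest, take $\alpha=\beta=\theta$ in the proof of (a).
\end{proof}

\section{General presentations and semistable torsion classes}\label{sec:general}

The algebra $A$ is arbitrary in this section.

\subsection{The first dimension count}
Lemma \ref{easy}(a) has the following converse. Apart from the explicit range of $\ell$, it is due to \cite{F1} and \cite[Theorem 4.3]{AI}.

\begin{theorem}\label{count}
Let $\theta\in K_0(\proj A)$ and $X\in\md A$, and let $\ell\ge(\dim X)^2/4$ be a positive integer. If $X\in\oF_\theta$ (respectively, $X\in\oT_\theta$), then $\Hom(f,X)$ is injective (respectively, surjective) for general $f\in\Hom(\ell\theta)$.
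\end{theorem}

\begin{proof}
The two cases are dual, so let $X\in\oF_\theta$. Write $V:=\Hom(\ell\theta)=\Hom_A(P_1,P_0)$. Injectivity is an open condition, so it is enough to find one $f$. We fix $\ell$ and use induction on $\dim X$.

Suppose that $\theta(Y)=0$ for some submodule $Y\ne0,X$. Then $Y$ and $X/Y$ lie in $\oF_\theta$. By induction, $\Hom(f,Y)$ and $\Hom(f,X/Y)$ are injective for general $f$, and hence so is $\Hom(f,X)$.

We may therefore assume that $\theta(Y)\le-1$ for all submodules $Y\ne0,X$. Then every submodule $Y$, including $0$ and $X$, satisfies
\begin{equation}\label{estimate}
\dim Y\cdot\dim(X/Y)+\ell\theta(Y)\le0.
\end{equation}
Consider the variety
\[
Z:=\{(f,\phi)\in V\times\Hom_A(P_0,X)\mid\phi f=0\},
\]
and divide it into finitely many locally closed pieces according to the dimension vector of $Y:=\Image\phi$. On each piece, $Y$ moves in a Grassmannian of subspaces of $X$, whose dimension is $\dim Y\cdot\dim(X/Y)$. For fixed $Y$, the map $\phi$ lies in $\Hom_A(P_0,Y)$. For fixed $\phi$, the map $f$ lies in the kernel of $\phi\circ-\colon V\to\Hom_A(P_1,Y)$, which is surjective because $P_1$ is projective. So the piece has dimension at most
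\[
\dim Y\cdot\dim(X/Y)+\dim\Hom_A(P_0,Y)+\dim V-\dim\Hom_A(P_1,Y).
\]
By \eqref{estimate}, we obtain $\dim Z\le\dim V$. The fibres of $Z\to V$ are the vector spaces $\Ker\Hom(f,X)$, so one of them is zero.
\end{proof}

\subsection{Reduction to a linear statement}
One inclusion in each equality of Theorem \ref{main2} always holds. This is \cite[Theorem 3.14]{AI}, obtained there in discussion with Demonet, and the proof below condenses that argument.

\begin{proposition}\label{inclusion}
Every $\theta\in K_0(\proj A)$ satisfies
\[
\cone^\circ(\ind\theta)\subseteq[\theta]_{\rm TF}\quad\text{and}\quad\Span(\ind\theta)\subseteq W_\theta^\perp.
\]
\end{proposition}

\begin{proof}
The second inclusion follows from the first and \eqref{TF in perp}. Let $\theta=\bigoplus_i\theta_i$ be the canonical decomposition, and let $\eta=\sum_ia_i\theta_i$ with all $a_i>0$. We show that $\oF_\eta=\bigcap_i\oF_{\theta_i}$. Together with the dual equality, this proves that $[\eta]_{\rm TF}$ does not depend on the $a_i$.

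The inclusion $\supseteq$ is clear. Suppose $X\notin\oF_{\theta_i}$, and choose $Y\subseteq X$ by Lemma \ref{convex}(a) for $\theta_i$. For $j\ne i$, take $f\in\Hom(\theta_i)$ and $g\in\Hom(\theta_j)$ with $E(g,f)=0$. Then $K_{\nu g}\in\oF_{\theta_i}$ by Lemma \ref{easy}, so $\Hom_A(Y,K_{\nu g})=0$ by the choice of $Y$. By \eqref{ker cok}, $\Hom(g,Y)$ is surjective, and so $\theta_j(Y)\ge0$. As $\theta_i(Y)>0$, we get $\eta(Y)>0$ and $X\notin\oF_\eta$.
\end{proof}

The next criterion is a variant of \cite[Proposition 5.4]{AI}. It requires neither linear independence of $\ind\theta$ nor any information on multiples of $\theta$.

\begin{proposition}\label{reduction}
Let $\theta\in K_0(\proj A)$. If $W_{\theta_I}^\perp\subseteq\Span(\ind\theta_I)$ for all direct summands $\theta_I$ of $\theta$, then $[\theta]_{\rm TF}=\cone^\circ(\ind\theta)$.
\end{proposition}

\begin{proof}
The set $\cone^\circ(\ind\theta)$ contains $\theta$, and it is the interior of the closed cone $C:=\sum_i\R_{\ge0}\theta_i$ in $L:=\Span(\ind\theta)$. By \eqref{TF in perp} and the hypothesis, $[\theta]_{\rm TF}\subseteq L$.

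Suppose that $[\theta]_{\rm TF}$ is not contained in the interior of $C$. Being convex, it then contains a boundary point $\zeta$ of $C$. Take a linear form $u$ on $L$ which is non-negative on $C$ and satisfies $u(\zeta)=0<u(\theta)$. Write $\zeta=\sum_{i\in I}a_i\theta_i$ with all $a_i>0$, so that $u(\theta_i)=0$ for $i\in I$. By Proposition \ref{inclusion}, $\theta_I$ is TF equivalent to $\zeta$, and hence to $\theta$. Therefore
\[
\theta\in W_{\theta_I}^\perp\subseteq\Span(\ind\theta_I)\subseteq\Ker u,
\]
a contradiction. The opposite inclusion is in Proposition \ref{inclusion}.
\end{proof}

\section{Tame elements and TF equivalence classes}\label{sec:tame}

The algebra $A$ is still arbitrary. The result of this section covers the $E$-tame case of Theorem \ref{main}.

\begin{theorem}\label{tame}
If $\theta\in K_0(\proj A)$ is tame, then $W_\theta^\perp=\Span(\ind\theta)$ and $[\theta]_{\rm TF}=\cone^\circ(\ind\theta)$.
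\end{theorem}

The proof uses that, up to scaling, compatibility with $\theta$ survives small moves of $\theta$ inside $W_\theta^\perp$. For moves towards a TF equivalent element, this idea appears in the proof of \cite[Theorem 6.11]{AI}.

\begin{lemma}\label{perturb}
Let $\alpha,\theta,\eta\in K_0(\proj A)$. If $\alpha$ is compatible with $\theta$ and $\eta\in W_\theta^\perp$, then $\alpha$ is compatible with $\ell(N\theta+\eta)$ for some positive integers $\ell,N$.
\end{lemma}

\begin{proof}
A general pair $(f,g)\in\Hom(\theta)\times\Hom(\alpha)$ has $E(f,g)=0=E(g,f)$. By Lemma \ref{easy}, $C_g\in\oT_\theta$ and $K_{\nu g}\in\oF_\theta$. A factor module $Z$ of $C_g$ either has $\theta(Z)>0$, or lies in $\WW_\theta$ and has $\theta(Z)=\eta(Z)=0$. These modules have only finitely many dimension vectors, so $C_g\in\oT_{N\theta+\eta}$ for all large $N$. In the same way, $K_{\nu g}\in\oF_{N\theta+\eta}$ for all large $N$. Fix such an $N$.

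By Theorem \ref{count}, for large $\ell$ and general $h\in\Hom(\ell(N\theta+\eta))$, the map $\Hom(h,C_g)$ is surjective and $\Hom(h,K_{\nu g})$ is injective. By Lemma \ref{easy}(b), this means $E(h,g)=0=E(g,h)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tame}]
Let $\eta$ be a lattice point of $W_\theta^\perp$. Since $\theta$ is compatible with itself, Lemma \ref{perturb} gives an element $\alpha:=\ell(N\theta+\eta)$ compatible with $\theta$. Since $-\alpha\in W_\theta^\perp$, the same lemma shows that $\alpha$ is compatible with some $\beta:=\ell'(N'\theta-\alpha)$. Now Lemma \ref{compatible} gives
\[
\ind(\ell'\alpha)\subseteq\ind(\ell'\alpha+\beta)=\ind(\ell'N'\theta)=\ind\theta.
\]
Hence $\alpha$ lies in $\Span(\ind\theta)$, and so does $\eta$. As $W_\theta^\perp$ is spanned by lattice points, Proposition \ref{inclusion} yields the first equality. It also holds for the direct summands of $\theta$, since they are tame. So Proposition \ref{reduction} gives the second equality.
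\end{proof}

\section{Hereditary algebras and TF equivalence classes}\label{sec:hereditary}

It remains to prove the following.

\begin{theorem}\label{hereditary}
If $A$ is hereditary, then every $\theta\in K_0(\proj A)$ satisfies $W_\theta^\perp=\Span(\ind\theta)$ and $[\theta]_{\rm TF}=\cone^\circ(\ind\theta)$.
\end{theorem}

By Morita equivalence, we may assume that $A=kQ$ for an acyclic quiver $Q$. The inclusion $\proj A\subseteq\md A$ identifies the two Grothendieck groups. Then $\theta(X)=\langle\theta,X\rangle$ for the Euler form
\[
\langle M,X\rangle=\dim\Hom_A(M,X)-\dim\Ext^1_A(M,X),
\]
which is non-degenerate. Let $\md(A,d)$ be the vector space of representations of $Q$ with dimension vector $d$.

We begin with the standard passage from general presentations to general representations, cf.\ \cite{IOTW,P}.

\begin{lemma}\label{link}
Each $\theta\in K_0(\proj A)$ can be written as $d-[P]$, with $d$ a dimension vector and $P$ projective, in such a way that the following hold.
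\begin{enumerate}[\rm(a)]
\item If $P(j)$ is a summand of $P$, then $-[P(j)]\in\ind\theta$ and $d_j=0$.
\item For general $M\in\md(A,d)$, every indecomposable summand $N$ of $M$ has $[N]\in\ind\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a non-empty open subset $O$ of $\Hom(\theta)=\Hom_A(P_1,P_0)$ on which $f$ decomposes canonically and has maximal rank at each vertex. Then $d:=[C_f]$ is constant on $O$. The module $P:=\Ker f$ is projective, and $\theta=d-[P]$. Since $\Image f$ is projective and lies in the radical of $P_0$, the complex $P_f$ is the direct sum of $P[1]$ and the minimal projective resolution of $C_f$. By Krull--Schmidt, the canonical summands of $\theta$ are the elements $-[P(j)]$ and $[N]$, where $P(j)$ and $N$ run over the indecomposable summands of $P$ and $C_f$ respectively.

(a) For such $P(j)$ and $N$, we have $E(-[P(j)],[N])=0$. So some $g\in\Hom([N])$ has $\Hom_A(P(j),C_g)=0$. As $[C_g]=[N]+[\Ker g]$, the module $N$ vanishes at $j$. Thus $d_j=0$.

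(b) The pairs $(M,p)$ with $M\in\md(A,d)$ and $p\colon P_0\to M$ an epimorphism form an open subset of a vector bundle over $\md(A,d)$. Over this subset, the triples $(M,p,f)$ with $f\in\Hom_A(P_1,\Ker p)$ form a vector bundle. The triples with $f\in O$ form a non-empty open subset of it, whose image in $\md(A,d)$ is therefore open. For each of these triples, $p$ induces a surjection $C_f\to M$ between modules of the same dimension. Hence a general $M$ is isomorphic to $C_f$ for some $f\in O$.
\end{proof}

Our second dimension count supplies enough stability conditions for $d$. Put
\[
\Theta_d:=\{\sigma\in K_0(\proj A)\mid\WW_\sigma\text{ contains a module of dimension vector }d\}.
\]

\begin{proposition}\label{weights}
If $\xi\in K_0(\proj A)$ vanishes on all direct summands of a general $M\in\md(A,d)$, then $\xi$ lies in the $\R$-span of $\Theta_d$.
\end{proposition}

\begin{proof}
Let $\Lambda$ be the lattice spanned by the $[P(i)]$ with $d_i\ne0$. The remaining $[P(i)]$ belong to $\Theta_d$, so we may assume that $\xi$ is a primitive element of $\Lambda$. The group $G:=\prod_i\GL(d_i)$ acts on $V:=\md(A,d)$ with stabilizers $\Aut M$. Its characters correspond bijectively to the elements $\sigma=\sum_i\sigma_i[P(i)]$ of $\Lambda$, by $\chi_\sigma(g):=\prod_i(\det g_i)^{\sigma_i}$.

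Let $H:=\Ker\chi_\xi$. Since $\xi$ is primitive, there is a homomorphism $\lambda\colon k^\times\to G$ with $\chi_\xi\lambda={\rm id}$. It gives an isomorphism of varieties $k^\times\times H\simeq G$, so $H$ is irreducible of dimension $\dim G-1$.

Take a non-empty open subset $U\subseteq V$ on which the hypothesis holds and $a:=\dim\Aut M$ is constant. For $M\in U$ and $g\in\Aut M$, the generalized eigenspaces $M_c$ of $g$ are direct summands of $M$. Hence $\chi_\xi(g)=\prod_cc^{\xi(M_c)}=1$, that is,
\begin{equation}\label{stabilizer}
\Aut M\subseteq H\quad\text{for all }M\in U.
\end{equation}

(i) \emph{Some irreducible hypersurface in $V$ is stable under $H$ but not under $G$.}

Fix $M\in U$, and let $S$ be the intersection of $U$ with an affine subspace through $M$ complementary to the tangent space of the orbit $GM$. Then $\dim S=\dim V-\dim G+a$, and $M$ is an isolated point of $S\cap GM$. So the fibre over $M$ of the action map $G\times S\to V$ has dimension $a$ at $(1,M)$. It follows that
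\[
\dim\overline{GS}\ge\dim G+\dim S-a=\dim V,
\]
and $GS$ is dense. By \eqref{stabilizer}, all non-empty fibres of $H\times S\to V$ have dimension at least $a$. So the irreducible $H$-stable set $Z:=\overline{HS}$ satisfies
\[
\dim Z\le\dim H+\dim S-a=\dim V-1.
\]
As $\lambda(k^\times)Z\supseteq GS$ is dense, $Z$ has dimension exactly $\dim V-1$ and is not $G$-stable.

(ii) \emph{There are non-zero $F_\sigma,F_{\sigma'}\in k[V]$ of weights $\sigma,\sigma'$ such that $\sigma-\sigma'$ is a non-zero multiple of $\xi$.} Here $F$ has \emph{weight} $\sigma$ if $F(g^{-1}M)=\chi_\sigma(g)F(M)$ for all $g\in G$ and $M\in V$.

Let $F$ generate the ideal of $Z$. Then $H$ acts on $kF$ by a character, and so the perfect subgroup $G':=\prod_i\SL(d_i)$ fixes $F$. Since $G/G'$ is a torus, $F$ is a sum of non-zero polynomials $F_\sigma$ of distinct weights $\sigma$. At least two weights $\sigma,\sigma'$ occur, because $Z$ is not $G$-stable. The characters $\chi_\sigma$ and $\chi_{\sigma'}$ agree on $H$, because $kF$ is $H$-stable. Thus $\chi_{\sigma-\sigma'}$ is a non-trivial power of $\chi_\xi$.

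(iii) \emph{The weight $\sigma$ of a non-zero polynomial $F_\sigma$ lies in $\Theta_d$.}

This is the easy half of King's criterion \cite{K}. Take $M$ with $F_\sigma(M)\ne0$ and a submodule $Y\subseteq M$. Let $g_t\in G$ act at each vertex by $t$ on $Y$ and by $1$ on a fixed complement. Since $Y$ is a submodule, the matrix entries of $g_tM$ are polynomials in $t$. Hence so is $F_\sigma(g_tM)=t^{-\sigma(Y)}F_\sigma(M)$, which forces $\sigma(Y)\le0$. For $Y=M$ we have $g_tM=M$, so $\sigma(M)=0$. Thus $M\in\WW_\sigma$.

The proposition follows from (ii) and (iii).
\end{proof}

Finally, Theorem \ref{count} and the Nakayama functor turn elements of $\Theta_d$ into $\theta$-semistable modules. This use of $\nu$ follows \cite[Proposition 7.6]{AI}.

\begin{proof}[Proof of Theorem \ref{hereditary}]
By Propositions \ref{inclusion} and \ref{reduction}, we only need $W_\theta^\perp\subseteq\Span(\ind\theta)$ for all $\theta$. Passing to annihilators, we take $w\in K_0(\md A)$ on which all elements of $\ind\theta$ vanish, and show that $w\in W_\theta$.

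Write $\theta=d-[P]$ as in Lemma \ref{link}. Delete from $Q$ the vertices $j$ for which $P(j)$ is a summand of $P$, and let $B$ be the path algebra of the remaining quiver. The Euler form of $A$ restricts to that of $B$. By Lemma \ref{link}(a), both $d$ and $w$ lie in $K_0(\md B)$, and on this group we have $\theta=\langle d,-\rangle$.

By Lemma \ref{link}(b), the linear form $\langle-,w\rangle$ on $K_0(\md B)$ vanishes on all summands of a general $M\in\md(B,d)=\md(A,d)$. By Proposition \ref{weights} for $B$, it is a linear combination of forms $\sigma\in\Theta_d\subseteq K_0(\proj B)$. Since the Euler form of $B$ is non-degenerate, it is enough to write each such $\sigma$ as $\langle-,w_\sigma\rangle$ with $w_\sigma\in W_\theta\cap K_0(\md B)_\R$.

We now work over $B$. Take $M\in\WW_\sigma$ of dimension vector $d$. By Theorem \ref{count}, there are $\ell\ge1$ and $g\in\Hom(\ell\sigma)$ such that $\Hom(g,M)$ is bijective. Then $\Hom(M,\nu g)$ is bijective too. Let $K$, $I$ and $J$ be the kernel, image and cokernel of $\nu g\colon I_1\to I_0$. Since $B$ is hereditary, $I$ is injective. So $I_0\simeq I\oplus J$, and $0\to K\to I_1\to I\to0$ is an injective resolution. The bijectivity of $\Hom(M,\nu g)$ therefore gives
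\[
\Hom_B(M,X)=0=\Ext^1_B(M,X)\quad\text{for }X\in\{K,J\}.
\]
Each submodule $Y$ of such an $X$ satisfies $\theta(Y)=\langle M,Y\rangle=-\dim\Ext^1_B(M,Y)\le0$, with equality for $Y=X$. Hence $K,J\in\WW_\theta$. Moreover, $[R](-)=\langle-,\nu R\rangle$ for every projective $B$-module $R$, so
\[
\ell\sigma=\langle-,[I_0]-[I_1]\rangle=\langle-,[J]-[K]\rangle.
\]
Thus $w_\sigma:=([J]-[K])/\ell$ has the required property.
\end{proof}

Theorems \ref{tame} and \ref{hereditary} together prove Theorem \ref{main2}, and with it Theorem \ref{main}.

\begin{thebibliography}{BDFHMT}

\bibitem[A]{A} S. Asai, \emph{The wall-chamber structures of the real Grothendieck groups}, Adv. Math. 381 (2021), 107615.

\bibitem[AI]{AI} S. Asai, O. Iyama, \emph{Semistable torsion classes and canonical decompositions in Grothendieck groups}, arXiv:2112.14908.

\bibitem[BKT]{BKT} P. Baumann, J. Kamnitzer, P. Tingley, \emph{Affine Mirkovi\'c--Vilonen polytopes}, Publ. Math. Inst. Hautes \'Etudes Sci. 120 (2014), 113--205.

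\bibitem[BDFHMT]{BDFHMT} P. Belmans, C. Damiolini, H. Franzen, V. Hoskins, S. Makarova, T. Tajakka, \emph{Projectivity and effective global generation of determinantal line bundles on quiver moduli}, arXiv:2210.00033.

\bibitem[CB]{CB} W. Crawley-Boevey, \emph{On homomorphisms from a fixed representation to a general representation of a quiver}, Trans. Amer. Math. Soc. 348 (1996), 1909--1919.

\bibitem[DF]{DF} H. Derksen, J. Fei, \emph{General presentations of algebras}, Adv. Math. 278 (2015), 210--237.

\bibitem[DW1]{DW1} H. Derksen, J. Weyman, \emph{Semi-invariants of quivers and saturation for Littlewood--Richardson coefficients}, J. Amer. Math. Soc. 13 (2000), 467--479.

\bibitem[DW2]{DW2} H. Derksen, J. Weyman, \emph{The combinatorics of quiver representations}, Ann. Inst. Fourier 61 (2011), 1061--1131.

\bibitem[F1]{F1} J. Fei, \emph{Tropical $F$-polynomials \& general presentations}, J. Lond. Math. Soc. (2) 107 (2023).

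\bibitem[F2]{F2} J. Fei, \emph{On AI's ``semistable torsion classes and canonical decompositions''}, arXiv:2412.08904.

\bibitem[HY]{HY} M. Haerizadeh, S. Yassemi, \emph{The cones of g-vectors}, arXiv:2501.15822.

\bibitem[IOTW]{IOTW} K. Igusa, K. Orr, G. Todorov, J. Weyman, \emph{Cluster complexes via semi-invariants}, arXiv:0708.0798.

\bibitem[Ka]{Kac} V. G. Kac, \emph{Infinite root systems, representations of graphs and invariant theory, II}, J. Algebra 78 (1982), 141--162.

\bibitem[Ki]{K} A. D. King, \emph{Moduli of representations of finite dimensional algebras}, Quart. J. Math. Oxford (2) 45 (1994), 515--530.

\bibitem[P]{P} P.-G. Plamondon, \emph{Generic bases for cluster algebras from the cluster category}, Int. Math. Res. Not. IMRN (2013), no. 10, 2368--2420.

\bibitem[R]{R} M. Rosenlicht, \emph{Some basic theorems on algebraic groups}, Amer. J. Math. 78 (1956), 401--443.

\bibitem[SK]{SK} M. Sato, T. Kimura, \emph{A classification of irreducible prehomogeneous vector spaces and their relative invariants}, Nagoya Math. J. 65 (1977), 1--155.

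\bibitem[S]{S} A. Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. (3) 65 (1992), 46--64.

\bibitem[YZ]{YZ} J. Yan, S. Zhu, \emph{A counterexample to the TF-cone conjecture}, arXiv:2610.14814.

\end{thebibliography}

\end{document}
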